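\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\area}{\mathcal{L}^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the sharp inner distance estimate]
{A short proof of the sharp estimate\\ on the inner distance in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu\v{c}i\'c, Pasqualetto and Rajala
that bounds the inner distance of a planar domain by the length of its
boundary. The connecting curve is assembled from a segment and a level set of
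one smooth function, and only textbook facts are used. For bounded domains the
argument gives a slightly stronger estimate.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the inner distance of a domain (an open connected set)
$\Omega\subset\R^2$, given by
\[
d_\Omega(x,y):=\inf\{\ell(\gamma)\,:\,\gamma\text{ is a curve in }\Omega
\text{ from }x\text{ to }y\},
\]
with $\ell$ standing for length. Kalmykov, Kovalev and Rajala
\cite[Lemma 4.1]{KKR} proved that
\begin{equation}\label{eq:KKR}
d_\Omega(x,y)\le|x-y|+\frac{\pi}{2}\,\H^1(\partial\Omega),
\end{equation}
and deduced that removing a closed, totally disconnected set of finite length
from the plane does not change distances. Lu\v{c}i\'c, Pasqualetto and Rajala
\cite[Theorem 1.1]{LPR} then found the sharp form of \eqref{eq:KKR}. We give a
new proof of their theorem:

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\R^2$ is a domain with $\H^1(\partial\Omega)<\infty$,
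and write $E$ for the union of those connected components of $\partial\Omega$
whose length is positive. Then all $x,y\in\Omega$ satisfy
\begin{equation}\label{eq:general}
d_\Omega(x,y)\le|x-y|+\H^1(E).
\end{equation}
If $\Omega$ is bounded, then moreover
\begin{equation}\label{eq:bounded}
d_\Omega(x,y)\le|x-y|-\diam(\Omega)+\H^1(E)\le\H^1(E).
\end{equation}
\end{theorem}

The middle term of \eqref{eq:bounded} is a small improvement on \cite{LPR}.
It is asymptotically attained in the slit rectangle
$\big((0,1)\times(-\delta,\delta)\big)\setminus\big((0,1-\delta]\times\{0\}\big)$
by the points $(\delta,\pm\delta/2)$: as $\delta\to0$, both that term and the
inner distance tend to $2$.

The proof in \cite{LPR} relies on a bound for the Painlev\'e length of continua,
which is reached through \eqref{eq:KKR}, the accessibility of boundary points and
an estimate for convex hulls. The curve is then corrected several times, to deal
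in turn with large, small and degenerate boundary components, and bounded domains
need a different initial curve. Two observations allow us to do without all of
this.
\begin{itemize}
\item Only the finitely many components that meet a generic line matter. Each of
them, whether a point or not, lies in an open and closed piece of $\partial\Omega$
of almost the same length. Curves that closely surround this piece miss the
\emph{whole} boundary, so no correction is needed.
\item If $\Omega$ is bounded, one of these curves surrounds $\Omega$. It is never
used for a detour, and the length saved pays for the segment $[x,y]$.
\end{itemize}

Several ingredients come from earlier work. Choosing a line that meets the boundary
in a finite set, and passing a Jordan curve at the cost of half its length, are
ideas of \cite[Section 4]{KKR}. The plan of obtaining the sharp constant by
surrounding a continuum with curves of twice its length is that of \cite{LPR}.
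For this we use a known bound on the area of neighbourhoods of continua, see
\cite{MT}, and \cite[Lemma 2.9]{BCT} for a perimeter version. We include its
proof. Producing smooth curves by mollification and the coarea formula is standard
\cite[Theorem 3.42]{AFP}, and is also done in \cite{LPR}. No result of
\cite{KKR} or \cite{LPR} is used below.

Section \ref{sec:aux} lists the classical facts we need and proves the area bound.
Section \ref{sec:Painleve} constructs a cut-off function around one boundary
component. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}

We write $B(A,r)$ for the open $r$-neighbourhood of a set or point $A$, and
$\area$ for area. A \emph{continuum} is a non-empty compact connected set,
possibly a point. A \emph{loop} is a smooth Jordan curve. The following facts
are classical.
\begin{itemize}
\item[(F1)] If $K\subset\R^2$ is closed and $\H^1(K)<\infty$, then almost every line
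in a given direction meets $K$ in a finite set \cite[Theorem 10.10]{Mattila}.
\item[(F2)] Any two points of a continuum $F$ with $\H^1(F)<\infty$ are joined by a
simple arc in $F$, and the length of a simple arc equals its $\H^1$-measure
\cite[Lemmas 3.12 and 3.2]{Falconer}.
\item[(F3)] In a compact metric space, every neighbourhood of a connected component
$F$ contains an open and closed set that contains $F$
(\cite[Theorem 6.1.23]{Engelking} and compactness).
\item[(F4)] Almost every real number is a regular value of a given smooth function
on $\R$ or $\R^2$ (Sard's theorem). If $\psi\in C_c^\infty(\R^2)$ and $t>0$ is a
regular value, then $\{\psi=t\}$ is a finite union of disjoint loops \cite{GP}.
Moreover, $\int_0^\infty\H^1(\{\psi=t\})\,dt\le\int|\nabla\psi|$ by the coarea
formula \cite{AFP}.
\item[(F5)] Suppose that a segment or half-line meets a loop only transversally,
and not at an endpoint. Then the number of crossings is even exactly when its two
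ends are on the same side of the loop, an end at infinity being outside
(the smooth Jordan curve theorem \cite[Chapter 2, \S5]{GP}).
\end{itemize}

\begin{lemma}\label{lem:area}
If $F\subset\R^2$ is a continuum with $\H^1(F)<\infty$ and $r>0$, then
\[
\area\big(B(F,r)\big)\le 2r\,\H^1(F)+\pi r^2.
\]
\end{lemma}

\begin{proof}
Slicing by lines parallel to $p-q$ shows that
$\area\big(B(p,r)\setminus B(q,r)\big)\le2r|p-q|$. Let $\alpha$ be a simple arc
starting at $q$. Sum this inequality over the consecutive points of a partition of
$\alpha$, and refine the partition so that its points become dense. This gives
\begin{equation}\label{eq:arc}
\area\big(B(\alpha,r)\setminus B(q,r)\big)\le2r\,\ell(\alpha)=2r\,\H^1(\alpha).
\end{equation}
Take a dense sequence $(p_n)_{n\ge0}$ in $F$ and put $T_0:=\{p_0\}$. Using (F2),
follow an arc in $F$ from $p_n$ until it first meets $T_{n-1}$, and add this arc
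to $T_{n-1}$ to obtain $T_n$ (add nothing if $p_n\in T_{n-1}$). By \eqref{eq:arc}
and induction,
\[
\area\big(B(T_n,r)\big)\le 2r\,\H^1(T_n)+\pi r^2\le 2r\,\H^1(F)+\pi r^2.
\]
The sets $B(T_n,r)$ increase to $B(F,r)$, so the claim follows.
\end{proof}

\section{A Painlev\'e-type estimate}\label{sec:Painleve}

The next result takes the place of the Painlev\'e length estimate of \cite{LPR}.
The important property is ii): the level sets of $\psi$ at heights between $0$ and
$1$ miss all of $K$, although only the length of $F$ appears in iii).

\begin{proposition}\label{prop:cutoff}
Let $K\subset\R^2$ be closed with $\H^1(K)<\infty$. Let $F$ be a connected component
of $K$, let $V\supset F$ be open, and let $\varepsilon>0$. Then there is a
non-negative $\psi\in C_c^\infty(V)$ such that
\begin{itemize}
\item[\rm i)] $\psi>1$ on $F$,
\item[\rm ii)] at each point of $K$, either $\psi=0$ or $\psi>1$,
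\item[\rm iii)] $\int|\nabla\psi|\le2\,\H^1(F)+\varepsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
\textsc{Step 1.} Fix $p\in F$. The image of $K$ under the $1$-Lipschitz map
$z\mapsto|z-p|$ has finite measure, so some circle $\partial B(p,R)$ misses $K$.
Hence $X:=K\cap B(p,R)$ is compact and open in $K$, and $F$ is a component of $X$.
In particular, $F$ is a continuum.

Let $\eta>0$. Since $\H^1(K)<\infty$, we have
$\H^1\big((K\setminus F)\cap B(F,s)\big)<\eta$ for small $s>0$. Thus (F3), applied
in $X$, gives a compact set $K'\subset K$, open in $K$, with
\[
F\subset K'\subset V\qquad\text{and}\qquad\H^1(K'\setminus F)<\eta.
\]
As $K\setminus K'$ is closed, we can choose $r\in(0,\eta)$ such that $B(K',3r)$ is
contained in $V$ and misses $K\setminus K'$.

\smallskip\noindent
\textsc{Step 2.} By the definition of $\H^1$, we can cover $K'\setminus F$ by
countably many discs $B(z_j,r_j)$, $j\ge1$, with $z_j\in K'$, $r_j<r$ and
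$\sum_jr_j<\eta$. The Lipschitz functions
\[
\varphi_0(z):=(1+\eta)\Big(1-\frac{\dist(z,F)}{r}\Big)^+,\qquad
\varphi_j(z):=\Big(2-\frac{|z-z_j|}{r_j}\Big)^+
\]
vanish outside $B(K',2r)$. We have $\int|\nabla\varphi_j|=4\pi r_j$ for $j\ge1$,
and Lemma \ref{lem:area} gives
\[
\int|\nabla\varphi_0|\le\frac{1+\eta}{r}\,\area\big(B(F,r)\big)
\le(1+\eta)\big(2\,\H^1(F)+\pi\eta\big).
\]
The open sets $\{\varphi_j>1\}$, $j\ge0$, cover the compact set $K'$, so some finite
sum $\varphi_0+\dots+\varphi_N$ exceeds $1$ on $K'$. Let $\psi$ be a mollification
of this sum, at a scale so small that $\psi>1$ on $K'$ and $\psi$ is supported in
$B(K',3r)$. Then $\psi\in C_c^\infty(V)$ and $\psi=0$ on $K\setminus K'$, so i) and
ii) hold. Mollification does not increase the $L^1$-norm of the gradient, whence
\[
\int|\nabla\psi|\le(1+\eta)\big(2\,\H^1(F)+\pi\eta\big)+4\pi\eta.
\]
For small $\eta$ this is iii).
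\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Put $K:=\partial\Omega$ and fix distinct points
$x,y\in\Omega$.

\medskip\noindent
\textsc{Step 1: a generic line.}
For small $v\in\R^2$ we have $d_\Omega(x,y)\le d_\Omega(x+v,y+v)+2|v|$, and
translating both points does not change $|x-y|$. By (F1) we may therefore assume
that the line $L$ through $x$ and $y$ meets $K$ in a finite set. Let
$F_1,\dots,F_m$ be the components of $K$ that meet $L$. They are closed and
disjoint, and each one either has zero length or lies in $E$. Hence
$\sum_i\H^1(F_i)\le\H^1(E)$.

\medskip\noindent
\textsc{Step 2: a level set.}
Fix $\varepsilon>0$ and any curve $\beta\subset\Omega$ from $x$ to $y$. Apply
Proposition \ref{prop:cutoff} to each $F_i$, with $V=\R^2\setminus\beta$ and with
$\varepsilon/m$ in place of $\varepsilon$. Let $\psi$ be the sum of the resulting
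functions ($\psi=0$ if $m=0$). Then $\psi=0$ on $\beta$, $\psi>1$ on $K\cap L$, and
$\psi$ takes no value in $(0,1)$ on $K$. Moreover,
\[
\int_0^1\H^1(\{\psi=t\})\,dt\le\int|\nabla\psi|\le2\,\H^1(E)+\varepsilon.
\]
By (F4) there is $t\in(0,1)$, a regular value of both $\psi$ and $\psi|_L$, such
that $\Gamma:=\{\psi=t\}$ satisfies
\begin{equation}\label{eq:Gamma}
\H^1(\Gamma)\le2\,\H^1(E)+\varepsilon.
\end{equation}
The set $\Gamma$ is a finite union of disjoint loops and misses $K\cup\beta$. In
particular, each of its loops lies either in $\Omega$ or outside $\overline\Omega$.
Furthermore, $\Gamma$ crosses $L$ transversally at finitely many points, and these
are exactly the points where $\psi-t$ changes sign along $L$.

\medskip\noindent
\textsc{Step 3: the curve.}
We claim that
\begin{equation}\label{eq:claim}
d_\Omega(x,y)\le|x-y|+\tfrac12\,\H^1(\Gamma\cap\Omega).
\end{equation}
To see this, we build a finite graph whose vertices are $x$, $y$ and the points of
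$[x,y]\cap\Gamma$. It has two kinds of edges.
\begin{itemize}
\item Since $\psi(x)=\psi(y)=0$, the set $[x,y]\cap\{\psi\le t\}$ consists of
finitely many disjoint segments, and each vertex is an endpoint of exactly one of
them. We take these segments as edges. They miss $K$, because $\psi>1$ on $K\cap L$.
\item Let $\sigma$ be a loop of $\Gamma$ that meets $[x,y]$. As $\beta$ misses
$\sigma$, the points $x$ and $y$ are on the same side of $\sigma$. By (F5), the
vertices on $\sigma$ cut it into an even number of arcs. Colour these arcs
alternately red and blue, and take as edges the arcs of a colour whose total length
is at most $\ell(\sigma)/2$. Each vertex on $\sigma$ is an endpoint of exactly one
of them.
\end{itemize}
In this graph $x$ and $y$ have degree one and all other vertices have degree two,
so the component of $x$ is a simple path ending at $y$. This path starts in $\Omega$
and misses $K$. Hence it stays in $\Omega$, and uses only loops that lie in $\Omega$.
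This proves \eqref{eq:claim}. Combining it with \eqref{eq:Gamma} and letting
$\varepsilon\to0$, we obtain \eqref{eq:general}.

\medskip\noindent
\textsc{Step 4: bounded domains.}
Suppose that $\Omega$ is bounded. Let $z$ be the last point of $\overline\Omega$ on
the half-line from $x$ through $y$, and let $H$ be the part of this half-line that
starts at $z$. Since $z\in K\cap L$, we have $\psi(z)>t$, while $\psi$ vanishes far
out on $H$. So $H$ crosses $\Gamma$ an odd number of times, and therefore crosses
some loop $\sigma$ of $\Gamma$ an odd number of times. By (F5), $z$ is inside
$\sigma$. As $\sigma$ meets $H\setminus\{z\}$, it lies outside $\overline\Omega$.
Hence the connected set $\overline\Omega$, which contains $z$, is inside $\sigma$.

The line through any two points $p,q\in\Omega$ thus meets $\sigma$ beyond both ends
of $[p,q]$, which gives $\ell(\sigma)\ge2|p-q|$. Consequently
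$\ell(\sigma)\ge2\diam(\Omega)$, and \eqref{eq:Gamma} yields
\[
\H^1(\Gamma\cap\Omega)\le\H^1(\Gamma)-\ell(\sigma)
\le2\,\H^1(E)+\varepsilon-2\diam(\Omega).
\]
Inserting this in \eqref{eq:claim} and letting $\varepsilon\to0$, we obtain the first
inequality of \eqref{eq:bounded}. The second holds because
$|x-y|\le\diam(\Omega)$. \qed

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{BCT}
M.~Basok, D.~Cherkashin and Y.~Teplitskaya,
\emph{Inverse maximal and average distance minimizer problems},
arXiv:2212.01903.

\bibitem{Engelking}
R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, 1989.

\bibitem{Falconer}
K.~J.~Falconer, \emph{The geometry of fractal sets},
Cambridge University Press, 1985.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

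\bibitem{KKR}
S.~Kalmykov, L.~V.~Kovalev and T.~Rajala,
\emph{Removable sets for intrinsic metric and for holomorphic functions},
J. Anal. Math. \textbf{139} (2019), 751--772; arXiv:1707.07363.

\bibitem{LPR}
D.~Lu\v{c}i\'c, E.~Pasqualetto and T.~Rajala,
\emph{Sharp estimate on the inner distance in planar domains},
Ark. Mat. \textbf{58} (2020), 133--159; arXiv:1905.07988.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{MT}
S.~J.~N.~Mosconi and P.~Tilli,
\emph{$\Gamma$-convergence for the irrigation problem},
J. Convex Anal. \textbf{12} (2005), 145--158.

\end{thebibliography}

\end{document}
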